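\documentclass[reprint,amsmath,amssymb,aps,onecolumn]{revtex4-2}
\usepackage[utf8]{inputenc}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rc}{r_{\rm c}}
\newcommand{\rhoc}{\rho_{\rm c}}
\newcommand{\bc}{\beta_{\rm c}}

\begin{document}
\title{R\'enyi Entropy of Zeta-Urns at Finite Size and Complex Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the R\'enyi entropy of the zeta-urn model beyond its extensive part. Our main
result is an asymptotic formula for the canonical partition function at complex inverse
temperature, uniform in a fixed neighbourhood of the condensation point. It gives the entropy of
every positive order with a vanishing error away from criticality, and a scaling function for the
merging of the primary and secondary singularities. It also gives the local limiting distribution
of the singularities in the complex plane of the order. For exponents $\beta>3$ the Shannon
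entropy of $N$ boxes drops by an amount of order $\sqrt{N\log N}$ when the condensate forms, and
its density has a kink. We correct two entries in the existing classification of the
singularities and prove that all the entropy densities are concave. For $\beta\ge4$ the Shannon
entropy density is largest exactly at the critical point.
\end{abstract}

\maketitle

\section{Introduction}

The diversity of a population with relative abundances $p_\sigma$ is often expressed as an
effective number of species, the Hill number $D_\lambda=\exp H_\lambda$ \cite{hill,lc}. Here
\begin{equation}
H_\lambda=\frac{1}{1-\lambda}\log\sum_\sigma p_\sigma^\lambda
\end{equation}
is the R\'enyi entropy of order $\lambda$ \cite{renyi}, and $H_1$ is the Shannon entropy. For a
large system the extensive part of $H_\lambda$ fixes only the exponential growth rate of
$D_\lambda$. An asymptotic formula for the diversity itself requires $H_\lambda$ with an error
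that tends to zero.

When the species are the micro-states of a Gibbs measure with partition function $Z(\beta)$, one
has \cite{baez,mw}
\begin{equation}
H_\lambda=\frac{\log Z(\lambda\beta)-\lambda\log Z(\beta)}{1-\lambda},\qquad
H_1=(1-\beta\partial_\beta)\log Z(\beta).
\label{HZ}
\end{equation}
Bialas, Burda and Johnston \cite{source} used this relation to find the extensive part of
$H_\lambda$ for the zeta-urn, a basic model of real-space condensation \cite{bbj,dgc}. They
showed that it has a primary singularity where $\beta$ is critical and a secondary one where
$\lambda\beta$ is critical, and they classified both. Secondary singularities had been discussed
earlier in \cite{wbe}, where they were found to be absent from $H_2$ for the totally asymmetric
exclusion process.

For real $\beta$, sharp asymptotics of $Z$ are known from the canonical analysis of condensation
\cite{emz,janson} and from local limit theorems for heavy-tailed sums \cite{doney,agl,bby}. They
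can be inserted in (\ref{HZ}) when $\lambda\neq1$ is real and fixed, and we claim no novelty for
that step. They leave two questions open. The first concerns the Shannon entropy and the orders
close to it, where the two singularities merge: an error term known only on the real axis cannot
be differentiated. The second concerns the origin of the singularities. At finite size
$H_\lambda$ is singular only at the complex zeros of $\sum_\sigma p_\sigma^\lambda$, which are
Fisher zeros \cite{fisher} of $Z$. Such zeros also obstruct the continuation from integer orders
to $\lambda=1$ \cite{gt,rvjn}. The zeros studied so far for the zeta-urn are those of the
grand-canonical partition function in the fugacity, at fixed real $\beta$ \cite{zeros,bjk}. To
our knowledge its canonical Fisher zeros have not been determined.

We answer both questions by finding the asymptotics of $Z$ at complex inverse temperature,
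uniformly through the transition. The method is to deform a contour integral until it splits into
a saddle point contribution and a branch cut contribution. For real parameters this idea appears
in \cite{bfss,emz,eju}, and the integral that we obtain after rescaling is of the type studied by
Wright \cite{wright}.

\section{The model}

A micro-state $\sigma=(s_1,\ldots,s_N)$ places $S$ particles in $N$ boxes, with $s_i\ge1$. Its
probability is $p_\sigma=(s_1\cdots s_N)^{-\beta}/Z(\beta)$, where $\beta>0$ and
\begin{equation}
Z(b)=\sum_{s_1+\cdots+s_N=S}(s_1\cdots s_N)^{-b}.
\end{equation}
We write $b$ for the argument of this entire function and keep $\beta$ for the physical inverse
temperature. The density is $\rho=S/N$ and the inverse density is $r=1/\rho$. All limits in $N$
are taken along an arbitrary sequence with
\begin{equation}
N\to\infty,\qquad \rho\to\rho_0\in(1,\infty).
\end{equation}

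For $b>2$ let $\langle\cdot\rangle_0$ denote the average in the zeta distribution
$s^{-b}/\zeta(b)$. We need
\begin{equation}
\rhoc(b)=\langle s\rangle_0=\frac{\zeta(b-1)}{\zeta(b)},\qquad
\kappa(b)=-\rhoc'(b)=\langle(s-\rhoc)\log s\rangle_0>0,\qquad
v(b)=\langle(s-\rhoc)^2\rangle_0 ,
\end{equation}
and we put $\rc=1/\rhoc$. The variance $v$ is finite for $b>3$. The R\'enyi and Shannon entropies
of the zeta distribution with exponent $\beta$ are
\begin{equation}
\eta_\lambda=\frac{\log\zeta(\lambda\beta)-\lambda\log\zeta(\beta)}{1-\lambda},\qquad
\eta_1=\log\zeta(\beta)-\beta\frac{\zeta'(\beta)}{\zeta(\beta)} .
\end{equation}
Since $\rhoc$ decreases from $\infty$ to $1$ on $(2,\infty)$, there is a unique $\bc>2$ with
$\rhoc(\bc)=\rho$. We denote its limit by $\beta_0$ and set
\begin{equation}
\gamma=\min(\beta_0-1,\,2)\in(1,2].
\end{equation}
Real values $b<\beta_0$ belong to the fluid phase and values $b>\beta_0$ to the condensed phase.

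The generating functions of the model are
\begin{equation}
L_b(\alpha)=\sum_{s\ge1}s^{-b}e^{-\alpha s},\qquad K_b=\log L_b,\qquad
G_b(\alpha)=K_b(\alpha)-\log\zeta(b)+\rhoc(b)\,\alpha .
\end{equation}
The two phases are represented by
\begin{equation}
A(b)=\frac{e^{S\alpha_*+NK_b(\alpha_*)}}{\sqrt{2\pi NK_b''(\alpha_*)}},\qquad
B(b)=\frac{N\,\zeta(b)^{N-1}}{\big(S-N\rhoc(b)\big)^{b}} .
\label{AB}
\end{equation}
For real $b<\bc$ the saddle point $\alpha_*$ is the positive solution of $K_b'(\alpha_*)=-\rho$.
For complex $b$ we continue $\alpha_*$ and $A$ analytically from this half-line, through the
half-plane that contains $b$. In doing so $\alpha_*$ may pass to another sheet of $L_b$. The
power in $B$ has its principal value.

Near the transition we need a scaling variable. On the positive axis the function $g=G_{\bc}$ is
strictly convex, with $g(0)=g'(0)=0$. Define $a_N$, $z$ and $\theta$ by
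\begin{equation}
Ng(1/a_N)=1,\qquad z=z(b)=\frac{S-N\rhoc(b)}{a_N},\qquad \theta=\arg(-z)\in[-\pi,\pi].
\end{equation}
Thus $\theta=0$ points into the fluid phase and $\theta=\pm\pi$ into the condensed phase.
Finally, let
\begin{equation}
\theta_*=\frac{3\pi}{2}\Big(1-\frac1\gamma\Big),\qquad
I_\gamma(z)=\int_{-i\infty}^{i\infty}\frac{du}{2\pi i}\,e^{zu+u^\gamma}
=\frac1{\pi\gamma}\sum_{k\ge0}\Gamma\Big(\frac{k+1}{\gamma}\Big)
\sin\Big(\frac{\pi(k+1)}{\gamma}\Big)\frac{z^k}{k!} .
\label{I}
\end{equation}
The series follows by turning the contour onto the rays $\arg u=\pm\pi/\gamma$. The function
$I_\gamma$ is entire and of finite order. On the real axis it is a strictly positive stable
density, which decays like $z^{-\gamma-1}$ as $z\to+\infty$ if $\gamma<2$ \cite{zolotarev}. For
$\gamma=2$ it is $I_2(z)=e^{-z^2/4}/\sqrt{4\pi}$.

Our main result, proved in the Appendix, consists of four statements. The constants $\delta,\mu>0$
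in them depend only on $\rho_0$. The point $b$ may vary with $N$, so the errors are uniform.
\begin{itemize}
\item[(a)] Every real $b_0<\beta_0$ has a complex neighbourhood, independent of $N$, in which
$Z=A\,(1+o(1))$.
\item[(b)] Every real $b_0>\beta_0$ has a complex neighbourhood, independent of $N$, in which
$Z=B\,(1+o(1))$.
\item[(c)] If $|b-\beta_0|<\delta$ and $z$ stays bounded, then
\begin{equation}
Z=\frac{\zeta(b)^N}{a_N}\,\big[I_\gamma(z)+o(1)\big].
\label{window}
\end{equation}
\item[(d)] If $|b-\beta_0|<\delta$ and $|z|\to\infty$, then for $\gamma<2$
\begin{equation}
Z=\begin{cases}
A\,(1+o(1)) & \text{for } |\theta|\le\theta_*-\mu,\\
A\,(1+o(1))+B\,(1+o(1)) & \text{for } \theta_*-\mu\le|\theta|\le\theta_*+\mu,\\
B\,(1+o(1)) & \text{for } |\theta|\ge\theta_*+\mu .
\end{cases}
\label{sectors}
\end{equation}
For $\gamma=2$ the first line is unchanged and the second holds for all
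$|\theta|\ge\theta_*-\mu$. At $\theta=\pm\pi$ either continuation of $A$ may be used.
\end{itemize}

\medskip\noindent\emph{Entropies away from the singular points.}
For fixed real $b\ne\beta_0$, statements (a) and (b) read
\begin{equation}
\log Z(b)=S\phi(b,r)-m(b)\log N+\psi(b)+o(1),
\label{logZ}
\end{equation}
where $r=N/S$ and
\begin{equation}
\begin{array}{llll}
\phi=\alpha_*+rK_b(\alpha_*),\quad & m=\tfrac12, &
\psi=-\tfrac12\log\big(2\pi K_b''(\alpha_*)\big) & \text{(fluid)},\\[2pt]
\phi=r\log\zeta(b), & m=b-1,\quad &
\psi=-\log\zeta(b)-b\log\big(\rho-\rhoc(b)\big)\quad & \text{(condensed)}.
\end{array}
\end{equation}
The error in (\ref{logZ}) is analytic and uniformly small on a fixed disc. By Cauchy's estimate
its derivative also tends to zero. Hence for every $\lambda>0$, \emph{including} $\lambda=1$, and
for $\beta,\lambda\beta\neq\beta_0$,
\begin{equation}
H_\lambda=S\,h_\lambda(\beta,r)+c_\lambda\log N
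+\frac{\psi(\lambda\beta)-\lambda\psi(\beta)}{1-\lambda}+o(1),\qquad
h_\lambda=\frac{\phi(\lambda\beta,r)-\lambda\phi(\beta,r)}{1-\lambda} .
\label{Hfull}
\end{equation}
At $\lambda=1$ the quotients stand for their limits, so that
$h_1=\phi-\beta\partial_\beta\phi$. The density $h_\lambda$ is the one found in \cite{source}.
The coefficient of the logarithm is
\begin{equation}
c_\lambda=\begin{cases}
-1/2 & \beta\text{ and }\lambda\beta\text{ fluid},\\
(\lambda\beta-1-\lambda/2)/(\lambda-1) & \beta\text{ fluid, }\lambda\beta\text{ condensed},\\
(\lambda\beta-\lambda-1/2)/(1-\lambda) & \beta\text{ condensed, }\lambda\beta\text{ fluid},\\
1 & \beta\text{ and }\lambda\beta\text{ condensed}.
\end{cases}
\end{equation}
If $\lambda\ne1$ and one of $\beta,\lambda\beta$ equals $\beta_0$, with $z$ bounded, we use
(\ref{window}) for that term of (\ref{HZ}). The error is again $o(1)$.

In the condensed phase the Shannon entropy is
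\begin{equation}
H_1=(N-1)\eta_1+\log N+\frac{\beta^2\kappa(\beta)}{\rho-\rhoc(\beta)}+o(1).
\end{equation}
The first two terms count $N-1$ independent critical boxes and the position of the condensate.
This picture is asymptotically exact in total variation \cite{al}, yet it misses the third term,
which diverges at the transition.

\medskip\noindent\emph{Merging of the singularities.}
Let $\beta=\beta_0$, $\kappa=\kappa(\beta)$ and $z_\lambda=z(\lambda\beta)$. Suppose that
$\lambda\to1$ in such a way that $z_1$ and $z_\lambda$ stay bounded. Then $\rho-\rho_0$ decays at
least like a power of $N$. Whenever this is so, Eq.~(\ref{local}) gives
\begin{equation}
a_N\sim\begin{cases}
\big(N\,\Gamma(1-\beta_0)/\zeta(\beta_0)\big)^{1/\gamma} & \text{for } 2<\beta_0<3,\\
\big(N\log N/(4\zeta(3))\big)^{1/2} & \text{for } \beta_0=3,\\
\big(Nv(\beta_0)/2\big)^{1/2} & \text{for } \beta_0>3 .
\end{cases}
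\label{aN}
\end{equation}
Regard $F_N=\log(a_NZ/\zeta^N)$ as a function of $z$. Equation (\ref{HZ}) becomes
\begin{equation}
H_\lambda=N\eta_\lambda-\log a_N+F_N(z_1)-\frac{F_N(z_\lambda)-F_N(z_1)}{\lambda-1}.
\label{HF}
\end{equation}
By (c) and Cauchy's estimate, $F_N\to\log I_\gamma$ together with its derivative on bounded real
intervals. Also $z_\lambda-z_1\sim(\lambda-1)\beta\kappa N/a_N$. Therefore
\begin{equation}
H_\lambda=N\eta_\lambda-\frac{\beta\kappa N}{a_N}
\left[\frac{\log I_\gamma(z_\lambda)-\log I_\gamma(z_1)}{z_\lambda-z_1}+o(1)\right].
\label{merge}
\end{equation}
This holds however small $\lambda-1$ is. At $\lambda=1$ the quotient is
$I_\gamma'(z_1)/I_\gamma(z_1)$. The two singularities thus merge when $|\lambda-1|$ is of order
$a_N/N$, and there the corrections are no longer logarithmic. For example, if $2<\beta<3$ and
$S=N\rhoc(\beta)+O(1)$, the series (\ref{I}) gives
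\begin{equation}
H_1-N\eta_1\sim 2\beta\kappa\,\Big|\cos\frac\pi\gamma\Big|\,
\frac{\Gamma(2/\gamma)}{\Gamma(1/\gamma)}
\left(\frac{\zeta(\beta)}{\Gamma(1-\beta)}\right)^{1/\gamma}N^{\frac{\beta-2}{\beta-1}} .
\end{equation}

For $\beta_0\ge3$ the condensate appears outside the window of bounded $z$ \cite{agl,bby}. To
describe this region we again assume that $\rho-\rho_0$ decays at least like a power of $N$, and
put
\begin{equation}
W(z)=\sqrt{4\pi}\,\omega_N\,z^{-\beta_0}e^{z^2/4},\qquad
\omega_N=\frac{Na_N^{1-\beta_0}}{\zeta(\beta_0)}\to0 .
\end{equation}
Let $z_*$ be the large positive root of $W=1$. By (\ref{aN}), $z_*^2\sim2(\beta_0-3)\log N$ for
$\beta_0>3$, and $z_*^2\sim4\log\log N$ for $\beta_0=3$. We show in the Appendix that for
$|z|\to\infty$ with $|z|=O(z_*)$ statement (d) reduces to
\begin{equation}
Z=\frac{\zeta(b)^N}{a_N}\,I_2(z)\,\big[1+o(1)+W(z)(1+o(1))\big],
\label{twoterm}
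\end{equation}
where the term with $W$ is omitted for $|\arg z|>\pi/4+\mu$.

Now take $\beta=\beta_0$ and $z_1\to+\infty$ with $z_1=O(z_*)$. On the disc $|z-z_1|\le1/z_1$ we
have $W(z)\sim W(z_1)e^{z_1(z-z_1)/2}$. This has a positive real part, so the bracket in
(\ref{twoterm}) equals $(1+W)(1+o(1))$. Cauchy's estimate on the disc gives
$F_N'(z_1)=-z_1/[2(1+W(z_1))]+o(z_1)$. Since $F_N(z_1)=O(\log N)$, Eq.~(\ref{HF}) yields
\begin{equation}
H_1=N\eta_1+\frac{\beta\kappa N z_1}{2a_N}\left[\frac1{1+W(z_1)}+o(1)\right].
\label{drop}
\end{equation}
As particles are added, the Shannon entropy keeps rising past the critical density and then falls
at $z_1=z_*$. For $\beta>3$ the fall occurs at $S-N\rhoc\sim\sqrt{(\beta-3)vN\log N}$, the
condensation threshold of \cite{agl}. Its width in $S$ is of order $\sqrt{N/\log N}$, and its
height is asymptotic to
\begin{equation}
\beta\kappa\sqrt{(\beta-3)N\log N/v}.
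\end{equation}
For $\beta=3$ the height is asymptotic to $6\kappa\sqrt{\zeta(3)N\log\log N/\log N}$.

\medskip\noindent\emph{Singularities at complex order.}
For any $\beta>0$ the branch points of $H_\lambda$ are the points $\lambda=b/\beta$ with
$Z(b)=0$. By (a) and (b), the only real point at which these zeros can accumulate is $\beta_0$.
To find their distribution near it, set
\begin{equation}
\Phi(b)=\rho_0\alpha_*+K_b(\alpha_*)-\log\zeta(b),
\end{equation}
with $\alpha_*$ evaluated at $\rho=\rho_0$. We show in the Appendix that in a fixed disc around
$\beta_0$ the counting measure of the zeros, divided by $N$, converges weakly to
\begin{equation}
\frac1{2\pi}\,|\Phi'(b)|\,|db|
\label{density}
\end{equation}
on two complex conjugate analytic arcs, along which $\re\Phi=0$. The arcs end at $\beta_0$, where
they make the angle
\begin{equation}
\pi-\theta_*=\begin{cases}
\dfrac{\pi(4-\beta_0)}{2(\beta_0-1)} & \text{for } 2<\beta_0<3,\\[8pt]
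\pi/4 & \text{for } \beta_0\ge3
\end{cases}
\label{angle}
\end{equation}
with the half-line $b>\beta_0$. The mass of an arc between $\beta_0$ and $b$ is $|\Phi(b)|/2\pi$.
It is of order $|b-\beta_0|^{\gamma/(\gamma-1)}$, divided by $\log(1/|b-\beta_0|)$ if
$\beta_0=3$. General scaling relations between such angles and critical exponents are discussed
in \cite{ipz,jjk}.

The zeros closest to the critical point can be located individually. For $\gamma<2$, Hurwitz's
theorem and (c) show that the zeros with bounded $z$ are
\begin{equation}
b_k=\bc+\frac{a_N}{\kappa(\beta_0) N}\big(\xi_k+o(1)\big),
\end{equation}
where $\xi_k$ runs through the zeros of $I_\gamma$. None of these is real. There are infinitely
many, because otherwise Hadamard's factorisation would be incompatible with the algebraic decay
of $I_\gamma$. For $\gamma=2$ we use (\ref{twoterm}), under the assumption made there. As
$|W(z)|\le W(|z|)$ and $I_2$ has no zeros, for any fixed $\varepsilon>0$ the disc
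$|z|\le(1-\varepsilon)z_*$ is eventually free of zeros. Hurwitz's theorem in the variable
$z_*(z-z_*)$ shows that the zeros within $O(1/z_*)$ of $z_*$ are
\begin{equation}
z=z_*+\frac{2\pi i(2k+1)+o(1)}{z_*},\qquad k\in\mathbb Z .
\end{equation}
They are equally spaced on a vertical line, as at a first order transition, although the limiting
arcs make the angle $\pi/4$. This row of zeros lies at the position of the drop in (\ref{drop}).

\medskip\noindent\emph{Singularities of the entropy density.}
We now fix $\beta$ and vary $r$ in the thermodynamic limit. In the fluid phase let
$\langle\cdot\rangle$ be the average with weights $s^{-\beta}e^{-\alpha_*s}$, and put
\begin{equation}
V=K_\beta''(\alpha_*)=\langle(s-\rho)^2\rangle,\qquad Q=\langle(s-\rho)\log s\rangle/V .
\end{equation}
Differentiating the condition $\langle s\rangle=\rho$ gives $\partial_r\alpha_*=\rho^2/V$ and
$\partial_\beta\alpha_*=-Q$. Since $\partial_r\phi=K_\beta(\alpha_*)$, we obtain the exact
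relations
\begin{equation}
\partial_r^2\phi=-\frac{\rho^3}{V},\qquad
\partial_rh_1=K_\beta(\alpha_*)+\beta\langle\log s\rangle-\beta\rho\,Q .
\label{exact}
\end{equation}
In the condensed phase $\partial_r^2\phi=0$ and $\partial_rh_1=\eta_1$.

Let $\beta>2$ and $r\to\rc^+$, so that $\alpha_*\to0$. We have $\rhoc-\rho=G_\beta'(\alpha_*)$
and $V=G_\beta''(\alpha_*)$. The expansions (\ref{local}) hold in a sector and may therefore be
differentiated. They show that $\alpha_*V\to0$. Moreover
$K_\beta(\alpha_*)+\beta\langle\log s\rangle=\eta_1+O(\alpha_*)$ and $QV\to\kappa$. Eliminating
$\alpha_*$ we find
\begin{equation}
\frac{\partial_rh_1-\eta_1}{\beta\kappa\,\rc^2}\sim\partial_r^2\phi\sim
\begin{cases}
-C_\beta\,(r-\rc)^{x} & \text{for } 2<\beta<3,\\
-\zeta(3)\rhoc^3/|\log(r-\rc)| & \text{for } \beta=3,\\
-\rhoc^3/v & \text{for } \beta>3,
\end{cases}
\label{sing}
\end{equation}
where $x=(3-\beta)/(\beta-2)$ and $C_\beta>0$.

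For $\beta\ne3$ the behaviour of $\partial_r^2\phi$ agrees with \cite{source,alloc}. Two other
statements in the arXiv versions of those papers need to be changed. First, at $\beta=3$ both
report a logarithmic divergence of $\partial_r^2\phi$. It is $V$ that diverges, so by
(\ref{exact}) the second derivative tends to zero. The same correction applies to the secondary
singularity when $\lambda\beta=3$. Second, it is argued in \cite{source} that merging adds only a
logarithm, giving $\partial_r^2h_1\propto(r-\rc)^x\log(r-\rc)$. By (\ref{sing}) a whole derivative
is lost, since the power $(r-\rc)^x$ already occurs in $\partial_rh_1$. In particular, for
$\beta>3$ the Shannon entropy density has a kink, at which its slope decreases by
$\beta\kappa\rhoc/v$.

\section{Discussion}

Continuing the partition function to complex temperature has given the Hill numbers of the
zeta-urn, including the one of order one, up to a factor $1+o(1)$ away from criticality. It has
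also identified the zeros that produce the singularities of \cite{source}. There are two limits to
what has been shown. Close to the point where the singularities merge, (\ref{merge}) and
(\ref{drop}) give the correction to $N\eta_\lambda$ only on its leading scale. The zeros have been
described only near the real axis, and their global locus remains open.

We end with the problem of maximising the diversity over $r$, which was examined in \cite{source}
through plots for $\beta=3/2$ and $\beta=5/2$. We prove in the Appendix that for all
$\beta,\lambda>0$ the density $h_\lambda(\beta,r)$ is concave in $r$ and has a unique maximum.
The slope of $h_1$ in the condensed phase is $\eta_1>0$, so its maximum cannot lie inside that
phase. By (\ref{sing}) the maximum lies exactly at $\rc$ if and only if
\begin{equation}
\beta>3\qquad\text{and}\qquad \beta\kappa\rhoc\ge v\,\eta_1 .
\label{pin}
\end{equation}
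Otherwise it lies inside the fluid phase, as was observed for $\beta=5/2$ in \cite{source}.

Condition (\ref{pin}) fails just above $\beta=3$, where $v$ diverges, but it holds for every
$\beta\ge4$. Indeed, with $p=2^{-\beta}/\zeta(\beta)$ and $\beta\ge 4$,
\begin{equation}
v\le\langle(s-1)^2\rangle_0\le16\,[\zeta(2)-2\zeta(3)+\zeta(4)]\,p<5.2\,p,\qquad
\kappa\ge\big(2-\rhoc(4)\big)\,p\log2>0.6\,p .
\end{equation}
Hence $\beta\kappa\rhoc/v>0.46$. On the other hand $\eta_1$ decreases with $\beta$, and the values
$\zeta(4)=1.0823\ldots$ and $\zeta'(4)=-0.0689\ldots$ give $\eta_1<0.34$. So for a whole range of
temperatures the Shannon entropy per particle is largest at the onset of condensation.

There is an analogous statement for $\lambda\ne1$. By (\ref{average}), $h_\lambda$ is an average
of Shannon entropy densities with exponents between $\beta$ and $\lambda\beta$. If
$\min(\beta,\lambda\beta)\ge4$, each of these increases up to its own critical point and decreases
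after it. The maximum of $h_\lambda$ then lies between the primary singular point $\rc(\beta)$ and
the secondary one $\rc(\lambda\beta)$.

\appendix
\section{}

Here we prove (a)--(d), followed by (\ref{twoterm}), the limiting distribution of the zeros and
the concavity of $h_\lambda$. The letters $C$, $c$ and $\nu$ denote positive constants that may
change from line to line. We write $\epsilon=\rho-\rhoc(b)$ and $t=b-\bc$. Near $\beta_0$ the map
$b\mapsto\epsilon$ is conformal, with $\epsilon=\kappa(\bc)\,t+O(t^2)$. The starting point is
\begin{equation}
Z(b)=\int_{\alpha_0-i\pi}^{\alpha_0+i\pi}\frac{d\alpha}{2\pi i}\,e^{S\alpha}L_b(\alpha)^N ,
\label{cauchy}
\end{equation}
which holds for $\re\alpha_0>0$, and also for $\alpha_0=0$ when $\re b>1$. For $b$ near a real
point of $(2,\infty)$ and small $\alpha$, the integrand equals
$\zeta(b)^N\exp N[\epsilon\alpha+G_b(\alpha)]$.

\medskip\noindent\emph{The branch point.}
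We continue $L_b$ to $|\arg\alpha|\le3\pi$, $|\alpha|<2\pi$, by the expansion \cite{dlmf}
\begin{equation}
L_b(\alpha)=\Gamma(1-b)\,\alpha^{b-1}+\sum_{k\ge0}\zeta(b-k)\frac{(-\alpha)^k}{k!} .
\label{polylog}
\end{equation}
For $b$ near an integer $n\ge3$, the first term and the term $k=n-1$ combine into
\begin{equation}
\frac{(-\alpha)^{n-1}}{(n-1)!}\left[d_n(b)\int_\alpha^1y^{b-n-1}dy+e_n(b)\right],
\end{equation}
where $d_n$ and $e_n$ are analytic at $n$ and $d_n(n)=1$. Put
$\ell_b(\alpha)=\int_\alpha^1y^{b-4}dy$. Taking logarithms we obtain, uniformly for $b$ near
$\beta_0$ and small $\alpha$,
\begin{equation}
G_b(\alpha)=\begin{cases}
\Gamma(1-b)\,\alpha^{b-1}/\zeta(b)+O(|\alpha|^2) & \text{for } 2<\beta_0<3,\\
d_3(b)\,\alpha^2\ell_b(\alpha)/(2\zeta(b))+O(|\alpha|^2) & \text{for } \beta_0=3,\\
v(b)\,\alpha^2/2+O(|\alpha|^{2+\nu}) & \text{for } \beta_0>3 .
\end{cases}
\label{local}
\end{equation}

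The three cases have a common consequence. In the joint limit $b,\bc\to\beta_0$, $\tau\to0^+$,
$t\log\tau\to0$, we have
\begin{equation}
\frac{G_b(\tau u)}{g(\tau)}\to u^\gamma\quad\text{uniformly for bounded }u,\qquad
\left|\frac{G_b(\tau u)}{g(\tau)}\right|\le C|u|^{1+\nu}\quad\text{for }|u|\le1 .
\label{rv}
\end{equation}
For $\beta_0\ne3$ this follows at once from (\ref{local}) and $\tau^t\to1$. For $\beta_0=3$ write
$\ell_b(\tau u)=\ell_b(\tau)+\tau^{b-3}\ell_b(u)$. In the limit considered
$\ell_{\bc}(\tau)\to\infty$ and $\ell_b(\tau)/\ell_{\bc}(\tau)\to1$, while
\begin{equation}
\frac{\tau^{\bc-3}}{\ell_{\bc}(\tau)}=\frac1{\ell_{\bc}(\tau)}-(\bc-3)\to0 .
\end{equation}
Together with $|\ell_b(u)|\le C|u|^{-1/2}$ for bounded $u$, this proves (\ref{rv}).

Apply (\ref{rv}) with $\tau|y|$ in place of $\tau$. Since $\cos(\pi\gamma/2)<0$, its first part at
$u=\pm i$ gives $\re G_b(i\tau y)\le-c\,g(\tau|y|)$. Its second part, at $b=\bc$ and $u=1/|y|$,
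gives $g(\tau|y|)\ge c\,g(\tau)|y|^{1+\nu}$. So there is a fixed small $\delta_1>0$ such that,
close enough to the limit in (\ref{rv}),
\begin{equation}
\re G_b(i\tau y)\le-c\,g(\tau)\,|y|^{1+\nu}\qquad\text{for real $y$ with }1\le|y|\le\delta_1/\tau .
\label{tail}
\end{equation}
For $\delta_1\le|y|\le\pi$ we have $|L_b(iy)/\zeta(b)|\le e^{-c}$. At $b=\beta_0$ this holds
because all the weights are positive, and it extends to nearby $b$ by continuity. Thus
\begin{equation}
\frac{Z(b)}{\zeta(b)^N}=\tau\int_{-i\delta_1/\tau}^{i\delta_1/\tau}\frac{du}{2\pi i}\,
e^{N\epsilon\tau u+NG_b(\tau u)}+O(e^{-cN}).
\label{reduced}
\end{equation}

We also need the contribution of a loop around the branch point. By (\ref{polylog}) and the
reflection formula, $L_b(we^{i\pi})-L_b(we^{-i\pi})=-2\pi i\,w^{b-1}/\Gamma(b)$, also at integer
$b$. Put $G_\pm=G_b(we^{\pm i\pi})$ and $G_{(s)}=sG_++(1-s)G_-$. Then
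$e^{NG_+}-e^{NG_-}=N(G_+-G_-)\int_0^1e^{NG_{(s)}}ds$. Consider a contour that runs into the origin
along $\alpha=we^{-i\pi}$ and out along $\alpha=we^{i\pi}$, where $w$ follows the same short path
$\mathcal P$ in both parts. It contributes to $Z$ the amount
\begin{equation}
\frac{N\zeta(b)^{N-1}}{\Gamma(b)}\int_{\mathcal P}dw\;w^{b-1}\big(1+O(|w|)\big)\,
e^{-N\epsilon w}\int_0^1e^{NG_{(s)}}ds ,
\label{loop}
\end{equation}
with $\mathcal P$ oriented away from $0$.

\medskip\noindent\emph{Proof of (a).}
Take $\alpha_0=\alpha_*$ in (\ref{cauchy}). At $(b,\rho)=(b_0,\rho_0)$ we have $\alpha_*>0$,
$K_b''(\alpha_*)>0$ and $|L_b(\alpha_*+iy)|<L_b(\alpha_*)$ for $0<|y|\le\pi$. By the implicit
function theorem the saddle point persists for nearby $(b,\rho)$, with $\re K_b''(\alpha_*)>0$. By
continuity $|L_b(\alpha_*+iy)/L_b(\alpha_*)|\le e^{-cy^2}$ for $|y|\le\pi$. Laplace's method gives
$Z=A\,(1+O(1/N))$ uniformly.

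\medskip\noindent\emph{Proof of (b).}
At $(b_0,\rho_0)$ we have $\epsilon>0$. The expansions (\ref{local}) hold equally with $b_0$ in
place of $\beta_0$. They show that for a small fixed $w_0$ we have $\re(\epsilon\alpha+G_b)<0$ on
the arcs $|\alpha|=w_0$, $\pi/2\le|\arg\alpha|\le\pi$. Indeed $\re G_b<0$ in a sector around the
imaginary axis, and on the rest of the arcs the linear term dominates. The inequality persists for
nearby $(b,\rho)$. Deform the segment $[-iw_0,iw_0]$ into these arcs and a loop with
$\mathcal P=[0,w_0]$. Everything but the loop contributes $O(|\zeta(b)|^Ne^{-cN})$. In
(\ref{loop}) put $w=y/N$. Then $|NG_{(s)}|\le Cyw^\nu$. This tends to zero at fixed $y$, and it is
at most $y\re\epsilon/2$ if $w_0$ is small. By dominated convergence the integral is
$\Gamma(b)(N\epsilon)^{-b}(1+o(1))$, which proves (b).

\medskip\noindent\emph{Proof of (c).}
Take $\tau=1/a_N$, so that $Ng(\tau)=1$ and $N\epsilon\tau=z$. Then
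$|t|\le C|z|\,g(\tau)/\tau\le C\tau^\nu$, and (\ref{rv}) applies. The integrand in (\ref{reduced})
differs from $e^{zu+u^\gamma}$ by $o(1)$ for bounded $u$. By (\ref{tail}) it is bounded by
$C\exp(C|u|-c|u|^{1+\nu})$. Dominated convergence gives (\ref{window}).

\medskip\noindent\emph{Proof of (d).}
By complex conjugation we may assume $0\le\theta\le\pi$. As $g(\tau)/\tau$ increases from zero, we
can define $\tau$ and $M$ by
\begin{equation}
\gamma\,g(\tau)/\tau=|\epsilon|,\qquad M=Ng(\tau).
\label{tau}
\end{equation}
Then $|z|=\gamma M/(\tau a_N)$. For $|z|\ge\gamma$ the same monotonicity gives $\tau\ge1/a_N$.
Hence $M\ge|z|/\gamma\to\infty$. By (\ref{local}) we have
$c|\epsilon|^{1/\nu}\le\tau\le C|\epsilon|$, so both $\tau$ and $t\log\tau$ are small when $\delta$
is small and $N$ is large. The exponent in (\ref{reduced}) is $Mf(u)$, where
\begin{equation}
f(u)=\frac{G_b(\tau u)}{g(\tau)}-\gamma e^{i\theta}u .
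\end{equation}
By (\ref{rv}), a small enough $\delta$ makes $f$ as close as we wish, on any bounded set, to
$f_\theta(u)=u^\gamma-\gamma e^{i\theta}u$. This function has a non-degenerate saddle point
$u_\theta$, with
\begin{equation}
u_\theta=e^{i\Theta/\gamma},\qquad \Theta=\frac{\gamma\theta}{\gamma-1},\qquad
f_\theta(u_\theta)=-(\gamma-1)e^{i\Theta}.
\end{equation}
The value $\theta=\theta_*$ corresponds to $\Theta=3\pi/2$. The function $\re f_\theta$ tends to
$-\infty$ along rays in the valleys $U_\pm=\{\pi/2<\pm\gamma\arg u<3\pi/2\}$, which contain the
two halves of the imaginary axis. For each $\theta$ we shall give a contour from infinity in $U_-$
to infinity in $U_+$. We first describe the three kinds of contribution that occur.

\emph{Ends.} We cut the contour at a large fixed radius $R$ and join it to $\pm iR$ by arcs in
$U_\pm$, on which $\re f\le-2$. Beyond these points we follow the imaginary axis, where
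$\re f(iy)\le-|y|$ by (\ref{tail}). These parts contribute $O(\tau e^{-2M})$ to (\ref{reduced}).
This bound absorbs the error $O(e^{-cN})$, because $M/N=g(\tau)$ is small and
$\tau\ge1/a_N\ge1/N$.

\emph{Saddle point.} Near $u_\theta$ the function $f$ has exactly one saddle point $u_*$. By this
uniqueness, $\tau u_*$ is the continuation $\alpha_*$ used in (\ref{AB}). Whenever our contours
pass through $u_\theta$, they cross from one descending sector to the opposite one. They leave in a
direction $u_\theta e^{i\varphi}$ with $\pi/2<\Theta+2\varphi<3\pi/2$. This range of directions
varies continuously with $\theta$ and contains the upward vertical at $\theta=0$. After a small
shift of the contour through $u_*$, Laplace's method therefore gives the contribution
$A\,(1+O(1/M))$ to $Z$, with the continued branch of the square root. We have
\begin{equation}
|A|\asymp|\zeta(b)|^N\tau M^{-1/2}e^{M\re f(u_*)},
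\end{equation}
where $\asymp$ means equality up to bounded factors. Since $|f_\theta(u_\theta)|\le1$, the ends
contribute $o(A)$ to $Z$.

\emph{Origin.} Suppose that the contour enters the origin in a direction with
$|\theta+\arg u|<\pi/2$ and leaves it in a direction with $|\theta+\arg u-2\pi|<\pi/2$. By
(\ref{rv}), $\re f\le-c|u|$ in closed subsectors of these sectors, up to a small fixed radius
$u_0$. Inside this radius we turn the two parts of the contour onto the rays $\arg u=-\theta$ and
$\arg u=2\pi-\theta$. This adds two arcs on which $\re f\le-c$. The rays form a loop
(\ref{loop}) along which $y=N\epsilon w=\gamma M|u|$ is real and positive. There
$|NG_{(s)}|\le Cy|u|^\nu$, which is at most $y/2$ and tends to zero at fixed $y$. By dominated
convergence the loop contributes $B\,(1+o(1))$ to $Z$, where
\begin{equation}
|B|\asymp|\zeta(b)|^NN(\tau/M)^{\re b}.
\label{Bsize}
\end{equation}

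There are five ranges of $\theta$ to consider.

(i) Let $0\le\Theta\le\pi/2$. On the ray $u=u_\theta(1+ye^{i\varphi})$, with $y>0$ and
$|\varphi|<\pi$, Taylor's formula gives
\begin{equation}
f_\theta(u)-f_\theta(u_\theta)=\gamma(\gamma-1)\,y^2e^{i(\Theta+2\varphi)}
\int_0^1(1-s)\big(1+sye^{i\varphi}\big)^{\gamma-2}ds .
\end{equation}
The integrand lies in a sector of opening $(2-\gamma)|\varphi|<\pi$. So the right hand side is
non-zero, and its argument lies between $\Theta+\gamma\varphi$ and $\Theta+2\varphi$. We use the
two rays $\varphi=\pm\varphi_\pm$ with
\begin{equation}
\frac{\pi/2\mp\Theta}{\gamma}<\varphi_\pm<\frac{3\pi/2\mp\Theta}{2}.
\end{equation}
These intervals are non-empty and contained in $(0,\pi)$. The rays end in $U_\pm$, and
$\re f_\theta(u)<\re f_\theta(u_\theta)$ on both. Hence $Z=A\,(1+o(1))$.

In the next three cases the contour comes in to the origin along a ray in $U_-$ with
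$|\theta+\arg u|<\pi/2$. Such a ray exists close to $\arg u=-\pi/2$ for every $\theta\in[0,\pi]$.
Both terms of $f_\theta$ have a negative real part on it.

(ii) Let $\pi/2<\Theta<3\pi/2$. We leave along the ray $u=yu_\theta$, on which
$\re f_\theta=(y^\gamma-\gamma y)\cos\Theta$. This has a unique maximum at $y=1$, and the maximum
is positive. The saddle point dominates the whole contour, so again $Z=A\,(1+o(1))$.

(iii) Let $\Theta=3\pi/2$. We leave along $u=u_\theta\,ye^{i\chi}$, where
$\chi=\chi_0(1-y)/(1+y)$ and $\chi_0>0$ is small. On this path
\begin{equation}
\re f_\theta=y^\gamma\sin\gamma\chi-\gamma y\sin\chi .
\end{equation}
For $0<y<1$ this is negative because $\sin\gamma\chi\le\gamma\sin\chi$. For $y>1$ it is negative
because
\begin{equation}
y^{\gamma-1}\ge1+2(\gamma-1)\frac{y-1}{y+1}>\frac{\gamma\sin\chi}{\sin\gamma\chi}=1+O(\chi^2).
\end{equation}
The path starts with $\theta+\arg u=3\pi/2+\chi_0$, crosses $u_\theta$ with a small negative
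$\varphi$, and ends in $U_+$. Both the origin and the saddle point contribute. On the rest of the
contour $\re f\le-c$, whereas $\re f(u_*)\ge-c/2$ for small $\delta$, so the rest is $o(A)$. Hence
$Z=A\,(1+o(1))+B\,(1+o(1))$.

(iv) Let $\theta>\theta_*$ and $\gamma<2$. We leave along a ray in $U_+$ with argument slightly
below $3\pi/(2\gamma)$. Since $\theta>\theta_*$, it satisfies $|\theta+\arg u-2\pi|<\pi/2$, and
both terms of $f_\theta$ have a negative real part on it. The origin gives $B\,(1+o(1))$ and the
rest gives $O(|\zeta(b)|^N\tau e^{-cM})$. By (\ref{local}) we have $N\tau^{\re b-1}\asymp M$. So
(\ref{Bsize}) becomes $|B|\asymp|\zeta(b)|^N\tau M^{1-\re b}$, and $Z=B\,(1+o(1))$.

(v) Let $\theta>\theta_*=3\pi/4$ and $\gamma=2$. Now $f_\theta$ is single-valued and
$u_\theta=e^{i\theta}$. Let $\Pi_+$ be the path that goes straight from $0$ to $u_\theta$ and then
vertically down, on the sheet $\pi/2<\arg u<3\pi/2$. Let $\Pi_-=e^{-2\pi i}\Pi_+$, which ends in
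$U_-$. Our contour comes in along $\Pi_-$, goes straight out to $u_\theta$ and continues vertically
up. By adding and subtracting the vertical part of $\Pi_+$, cut at radius $R$, we split it into the
vertical line through $u_\theta$ and the loop $\Pi_+-\Pi_-$.

On the line, $f_\theta(u_\theta+iy)=f_\theta(u_\theta)-y^2$. Together with the ends it gives
$A\,(1+o(1))$. On the straight part of $\Pi_\pm$ we have $\re f_\theta=(y^2-2y)\cos2\theta<0$ for
$0<y\le1$, and $\re f_\theta$ decreases further on the vertical part. We bend both copies near the
origin as described above and use (\ref{loop}) along the whole loop. The initial rays give
$B\,(1+o(1))$. The remainder is $O(|\zeta(b)|^NN\tau^{\re b}e^{-cM})$, which is $o(B)$ by
(\ref{Bsize}). Hence $Z=A\,(1+o(1))+B\,(1+o(1))$.

Apart from the uniform bounds (\ref{rv}) and (\ref{tail}), each construction uses only the
non-degeneracy of the saddle point and strict inequalities on compact sets. A contour chosen for
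one value of $\theta$ therefore works for all nearby values, once $\delta$ is small. Choose a small
$\mu$ such that the contour (iii) works for $|\theta-\theta_*|\le\mu$. Finitely many of the other
neighbourhoods cover $[0,\theta_*-\mu]$ and $[\theta_*+\mu,\pi]$. Taking the smallest of the
corresponding values of $\delta$ completes the proof of (d).

\medskip\noindent\emph{Proof of (\ref{twoterm}).}
In this regime $b-\beta_0$ and $\bc-\beta_0$ are $O(N^{-\nu})$. Let $1\le|u|=O(z_*)$. By
(\ref{local}), $NG_b(u/a_N)$ equals $u^2$ with a relative error $O(N^{-\nu})$ if $\beta_0>3$, and
$O((1+\log|u|)/\log N)$ if $\beta_0=3$. In view of the size of $z_*$, in both cases
$NG_b(u/a_N)=u^2+o(1)$. By Cauchy's estimate this relation may be differentiated twice. So
$a_N\alpha_*=-z/2+o(1)$, and (\ref{AB}) gives
\begin{equation}
A\sim\frac{\zeta(b)^N}{a_N}\,I_2(z),\qquad B\sim\frac{\zeta(b)^N}{a_N}\,\omega_Nz^{-\beta_0}.
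\end{equation}
Substitution into (d) gives (\ref{twoterm}).

\medskip\noindent\emph{The limiting distribution of zeros.}
Here $\epsilon$, $\theta$, $g$ and $\tau$ are evaluated at $\rho=\rho_0$. As $b\to\beta_0$ in the
sectors where $A$ appears in (d),
\begin{equation}
\Phi(b)=g(\tau)f(u_*)=-(\gamma-1)\,g(\tau)\,e^{i\Theta}\,(1+o(1)).
\label{Phi}
\end{equation}
Thus $\arg(-\Phi)-\Theta$ is a harmonic function of $\log(-\epsilon)$ which tends to zero. Its
gradient then tends to zero in any smaller sector. It follows that on each small circle
$|\epsilon|={\rm const}$ the function $\re\Phi$ has exactly one zero with
$|\theta-\theta_*|\le\mu$, at which $\Phi'\ne0$ and the sign changes from positive to negative.
These zeros form an analytic arc on which $\theta\to\theta_*$. Since $\epsilon\sim\kappa t$, this
gives the angle (\ref{angle}). For $\gamma=2$, (\ref{Phi}) also shows that $\re\Phi$ stays negative
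up to $\theta=\pi$.

Fix $b$ in a small disc around $\beta_0$, off this arc and its conjugate. By (d),
$N^{-1}\log|Z/\zeta^N|$ converges to $\re\Phi$ on the fluid side of the arcs and to $0$ on the
condensed side. These functions are subharmonic, and they are uniformly bounded above because
$|Z(b)|\le\zeta(\re b)^N$. Such a sequence either tends to $-\infty$ locally uniformly or has a
subsequence that converges in $L^1_{\rm loc}$ (Theorem 4.1.9 of \cite{hormander}). Applying this
to every subsequence shows that the convergence holds in $L^1_{\rm loc}$. Hence the Laplacians
converge weakly.

The Laplacian of $\log|Z|$ is $2\pi$ times the counting measure of the zeros. The limit function is
harmonic off the arcs and equals $\max(\re\Phi,0)$ near them. Its Laplacian there is the jump
$|\Phi'|$ of the normal derivative times arc length. There is no point mass at $\beta_0$, since
the limit function is bounded. This proves (\ref{density}). Along an arc $\Phi$ is purely imaginary
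and $\Phi'\neq0$, so the mass up to $b$ is $|\Phi(b)|/2\pi$. Its order follows from (\ref{Phi}),
(\ref{tau}) and (\ref{local}).

\medskip\noindent\emph{Concavity.}
In the fluid phase we use $\alpha=\alpha_*$ as a parameter. It increases with $r$. From
(\ref{exact}), $\partial_\alpha\rho=-V$ and $\partial_\alpha\langle\log s\rangle=-QV$ we get
\begin{equation}
\partial_\alpha(\partial_rh_1)=-\rho\,(1+\beta\,\partial_\alpha Q),\qquad
\partial_\alpha Q=-\frac{\langle P(s)\log s\rangle}{V},
\end{equation}
where
\begin{equation}
P(s)=(s-\rho)^2-V-\frac{\langle(s-\rho)^3\rangle}{V}\,(s-\rho).
\end{equation}
The next step is a classical convexity argument for exponential families, see for instance
\cite{shaked}. The monic quadratic $P$ is orthogonal to $1$ and $s$, so it has two distinct roots
in $(1,\infty)$. Let $l(s)$ be the linear function that agrees with $\log s$ at these roots.
Concavity of the logarithm gives $P(s)(\log s-l(s))\le0$ for all $s\ge1$. Hence
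$\langle P\log s\rangle\le0$ and $\partial_\alpha Q\ge0$. So $h_1$ is strictly concave in the fluid
phase. It is linear in the condensed phase and continuous at $\rc$, where by (\ref{sing}) its slope
does not increase. It is therefore concave on $(0,1)$.

For $\lambda\ne1$ we use the identity $\partial_y[\phi(y\beta,r)/y]=-h_1(y\beta,r)/y^2$, which
integrates to
\begin{equation}
h_\lambda(\beta,r)=\frac{\lambda}{\lambda-1}\int_1^\lambda h_1(y\beta,r)\,\frac{dy}{y^2}.
\label{average}
\end{equation}
This is an average with a positive weight, for $\lambda<1$ as well as $\lambda>1$, so $h_\lambda$
is concave. Let $r_1=\rc(\min(\beta,\lambda\beta))$, with $r_1=0$ if
$\min(\beta,\lambda\beta)\le2$. For $r\le r_1$ we have $h_\lambda=r\eta_\lambda$ with
$\eta_\lambda>0$. For $r>r_1$ the function $h_\lambda$ is strictly concave by (\ref{average}).
Finally, $0\le h_\lambda\le h_0=-r\log r-(1-r)\log(1-r)$, so $h_\lambda$ vanishes at both ends of
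$(0,1)$. Its maximum therefore exists and is unique.

\end{document}
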